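\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pberk}{\mathbf{P}}
\newcommand{\zetaG}{\zeta_{\mathrm{G}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\title{Non-Archimedean Lyapunov Exponents and the Different in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Briend and Duval proved that every Lyapunov exponent of a degree $d$ endomorphism of $\PP^k(\mathbb{C})$ is at least $\frac12\log d$. We prove a counterpart over non-Archimedean fields of characteristic zero, in every dimension and every residue characteristic $p$. The sum of the negative exponents is bounded below in terms of $d^k$ and $p$ alone. The bound is attained when $d$ is a power of $p$, and is asymptotically sharp as $d\to\infty$. We also give an exact formula: the sum of the negative exponents is the integral of the logarithm of a different against the equilibrium measure. Two features of dimension one do not persist. Negative exponents occur for primes as large as a constant times $d^k$, and all exponents can be positive while the equilibrium measure is a single non-classical atom.
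\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$, complete for a non-trivial non-Archimedean absolute value. Its residue field $\tilde K$ has characteristic $p\geq0$. We fix an endomorphism $f$ of $\PP^k$ over $K$, given by forms of degree $d\geq2$, and write $N=d^k$ for its topological degree.

The map $f$ has an equilibrium measure $\mu_f$ on the Berkovich projective space $\pberk^k$. Its Lyapunov exponents $\chi_1\geq\dots\geq\chi_k$ are defined by
\[
\chi_1+\dots+\chi_j=\lim_{n\to\infty}\frac1n\int_{\pberk^k}\log\|\wedge^j df^n\|\,d\mu_f .
\]
Over $\mathbb C$, Briend and Duval \cite{BD} showed that $\chi_k\geq\frac12\log d$. Over $K$ the exponents can be negative, and one wants to know how negative they can be and what makes them so.

For $k=1$ much is known. Jacobs \cite{Ja} proved that $\chi_1\geq\min_{1\le m\leq d}\log|m|$, up to an error involving the Lipschitz constant of $f$. Bounds without this error are due to Nie \cite{Nie} for polynomials and to Favre and Rivera-Letelier \cite{FRL} in general; see also \cite{GOV}. By \cite[Th\'eor\`eme B]{FRL}, $\chi_1<0$ exactly when $\mu_f$ charges the points where $f$ is inseparable, while $\chi_1>0$ implies that $\mu_f$ is carried by classical points and has entropy $\log d$. These arguments rely on features of the line, such as its tree structure and the diameter function.

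For $k\geq2$, Favre \cite{Fa} identified the sum of the exponents of a meromorphic family of complex maps with a rate of blow-up, so that this sum is non-negative by \cite{BD}. We know of no earlier lower bound for arbitrary endomorphisms when $k\ge2$ and $p>0$. This case is our subject, although the proofs apply to all $k$ and $p$. Put $\kappa=0$ if $p=0$, and otherwise
\[
\kappa=\frac{\log|p|}{N}\sum_{j\geq1}p^j\left\lfloor \frac{N}{p^j}\right\rfloor\ \geq\ \min_{1\leq m\leq N}\log|m| .
\]

\begin{thm}\label{thm:bound}
Every endomorphism of $\PP^k$ of degree $d\geq 2$ over $K$ satisfies
\[
\sum_{i=1}^k\min(\chi_i,0)\geq\kappa .
\]
In particular each exponent is at least $\kappa$, and all exponents are non-negative if $p=0$ or $p>d^k$.
\end{thm}

Over $\mathbb{C}_p$, with $|p|=1/p$, the negative exponents therefore add up to at least $-k\log d$.

Our main result computes this sum exactly. Let $\HH(x)$ be the completed residue field at $x\in\pberk^k$. The continuous $K$-derivations of $\HH(x)$ form a subspace $E_x$ of the tangent space at $x$, which carries the operator norm. For almost every $x$ the differential of $f$ identifies $E_x$ with $E_{f(x)}$, after extension of scalars. The absolute value $\delta_f(x)\in(0,1]$ of its determinant is the \emph{different} of $f$ at $x$ (see Section~\ref{sect:kahler}). It depends only on the extension of valued fields $\HH(x)/\HH(f(x))$.

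\begin{thm}\label{thm:formula}
We have
\[
\sum_{i=1}^k\min(\chi_i,0)=\int_{\pberk^k}\log\delta_f\,d\mu_f .
\]
In particular, $f$ has a negative exponent if and only if $\mu_f\{\delta_f<1\}>0$. Moreover, $\dim E_x$ is almost everywhere equal to a constant $r$, and
\[
\#\{i:\chi_i<0\}\ \leq\ r\ \leq\ \#\{i:\chi_i\leq0\}.
\]
\end{thm}

On the line, $E_x=0$ exactly at the classical points, so Theorem~\ref{thm:formula} is a higher-dimensional form of the sign criteria of \cite{FRL}. The point of the formula is that expansion cannot cancel wild ramification, even though both may occur along the same orbit.

The individual exponents can also be read from valuations. Let $\zetaG$ be the Gauss point, and let $\nu_n=N^{-n}(f^n)^*[\zetaG]$. At a point $x\in f^{-n}(\zetaG)$, the derivations of operator norm at most $1$ form a lattice $\Lambda_x$ in the tangent space. Let $\delta_1(x)\geq\dots\geq\delta_k(x)$ be the singular values of $df^n$ with respect to $\Lambda_x$ and $\Lambda_{\zetaG}$. Let $R_1(x)\leq\dots\leq R_k(x)$ be the principal radii of $\Lambda_x$ in the standard metric.

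\begin{thm}\label{thm:spectrum}
For each $i$, as $n\to\infty$,
\[
\int\Big|\frac1n\log\delta_i-\min(\chi_i,0)\Big|\,d\nu_n\to0
\qquad\text{and}\qquad
\int\Big|\frac1n\log R_i+\max(\chi_i,0)\Big|\,d\nu_n\to0 .
\]
\end{thm}

The next theorem shows that Theorem~\ref{thm:bound} has the right form, and that Theorem~\ref{thm:formula} has to be stated with derivations rather than with classical points.

\begin{thm}\label{thm:examples}
Suppose that $p>0$.
\begin{enumerate}
\item[(a)] If $d$ is a power of $p$, some endomorphism of $\PP^k$ of degree $d$ has $\chi_1=\dots=\chi_{k-1}=0$ and $\chi_k=\kappa=k\log|d|$.
\item[(b)] For $0<\epsilon<1$ there is $c=c(k,\epsilon)>0$ with the following property. If $q>1$ is a power of $p$ and $q\leq cd^k$, some endomorphism of $\PP^k$ of degree $d$ has $\chi_1+\dots+\chi_k\leq(1-\epsilon)\log|q|$.
\item[(c)] Let $d>p$ be prime to $p$. The map $f(t_1,t_2)=\big(t_2^d,\ (t_1^d-t_2^p)/p^2\big)$ extends to an endomorphism of $\PP^2$ with $\chi_1=\chi_2=-\log|p|>0$. Its equilibrium measure is a Dirac mass at a non-classical point.
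\end{enumerate}
\end{thm}

By (a), and in contrast with the complex case, no bound for a single exponent is independent of the dimension. Taking $q=p$ in (b) shows that the threshold $p>d^k$ is optimal up to a factor depending on $k$. Taking $q$ as large as possible shows that, for fixed $k$ and $p$, the constant $\kappa$ is asymptotically sharp as $d\to\infty$. We do not determine the best constant for every triple $(k,d,p)$.

Finally, let $f$ be defined over a number field $\mathbb F$. Each place $v$ has exponents $\chi_{i,v}$ and a weight $n_v=[\mathbb F_v:\mathbb Q_v]/[\mathbb F:\mathbb Q]$. Let $\hat h_{\rm crit}(f)$ be the intersection number of the critical divisor with $k$ copies of the canonically metrized bundle $\OO(1)$; see \cite{Zh,In}. It vanishes when $f$ is post-critically finite.

\begin{cor}\label{cor:global}
With the standard absolute values,
\[
\sum_vn_v\sum_{i=1}^k\max(\chi_{i,v},0)\leq\hat h_{\rm crit}(f)+\log\lcm(1,2,\dots,d^k).
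\]
\end{cor}

Thus the total expansion of a post-critically finite endomorphism, summed over all places, is bounded in terms of $d^k$.

\subsection{Outline}
Section~\ref{sect:background} fixes notation. In Section~\ref{sect:estimates} we show that $\mu_f$ is mixing and that the exponents are computed by the measures $\nu_n$. Theorem~\ref{thm:bound} is proved in Section~\ref{sect:bound}, Theorems~\ref{thm:formula} and~\ref{thm:spectrum} in Section~\ref{sect:formula}, and Theorem~\ref{thm:examples} in Section~\ref{sect:examples}.

Several ideas come from earlier work. Averaging a distortion inequality over preimages of $\zetaG$ is the method of \cite{Ja}, and relating the defect in that inequality to wild ramification is the method of \cite{FRL}. We replace the diameter by Temkin's K\"ahler seminorm \cite{Te}. The different is modeled on that of Cohen, Temkin and Trushin \cite{CTT}. Section~\ref{sect:estimates} follows the pattern of the estimates of Dinh and Sibony \cite{DS}, and Lemma~\ref{lem:lift} uses Taylor expansion at a generic point in the manner of Dwork and Robba \cite{DR}.

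\section{Background and Notation}\label{sect:background}

We write $\log^-t=\max(-\log t,0)$ and $\chi^-=\max(-\chi,0)$. The valuation ring and residue field of a valued field $F$ are denoted $F^\circ$ and $\tilde F$.

\subsection{Lattices and Singular Values}
A lattice in a $k$-dimensional $F$-vector space is a free $F^\circ$-submodule of rank $k$. It defines a norm for which its bases are orthonormal, and hence norms on all exterior powers. Every subspace has an orthonormal basis that extends to one of the whole space.

A linear map $M$ between two such spaces is diagonal in suitable orthonormal bases. The absolute values $s_1(M)\geq s_2(M)\geq\cdots$ of the diagonal entries are its singular values, and $\|\wedge^jM\|=s_1\cdots s_j$. For injective $M$ we put
\[
\con(M)=\sum_i\log^-s_i(M)=\log\max\Big\{\frac{\|\xi\|}{\|(\wedge^jM)\xi\|}\ :\ j\geq0,\ \xi\neq0\Big\},
\]
and otherwise $\con(M)=\infty$. The second expression shows that $\con(M|_E)\leq\con(M)$ for any subspace $E$.

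Fix a reference lattice $\Lambda^0$. The volume of another lattice is the norm of the wedge product of one of its bases. Two lattices $A,B$ can be diagonalized simultaneously, so
\begin{equation}\label{eq:modular}
\vol(A+B)\vol(A\cap B)=\vol(A)\vol(B).
\end{equation}
If $\Gamma$ is a finitely generated submodule and $\rho\in F^\times$, then diagonalization gives
\[
\vol(\Gamma+\rho\Lambda^0)=\max_j\ \max_{\xi\in\wedge^j\Gamma}|\rho|^{k-j}\|\xi\|.
\]
Hence, if $M$ is an isomorphism and $\Gamma$ lies in a subspace $E$,
\begin{equation}\label{eq:volume}
\log\vol(\Gamma+\rho\Lambda^0)-\log\vol(M\Gamma+\rho\Lambda^0)\leq\con(M|_E).
\end{equation}
Here and below $\Lambda^0$ denotes the reference lattice of whichever space is involved.

\subsection{The Berkovich Projective Space}
Let $z=(z_0,\dots,z_k)$ be homogeneous coordinates and $\|z\|=\max|z_i|$. For $x\in\pberk^k$, let $\OO_x$ be the local ring of the underlying scheme-theoretic point; its image in $\HH(x)$ is dense. The tangent space $T_x$ consists of the $K$-derivations $\OO_x\to\HH(x)$, and $\Omega_x$ is its dual.

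If $|z_a|=\|z\|$ at $x$, we call the functions $z_i/z_a$ with $i\neq a$ \emph{standard coordinates} $t_1,\dots,t_k$ at $x$. The vectors $\partial/\partial t_i$ span the reference lattice $\Lambda^0_x\subset T_x$. The resulting standard norm $\|\cdot\|$ is a continuous metric on the tangent bundle. The differential of an endomorphism $h$ is a map $dh_x:T_x\to T_{h(x)}\otimes\HH(x)$; we suppress such extensions of scalars.

For $y\in\pberk^k$, view $y$ as a point over an algebraically closed complete extension of $\HH(y)$. The local degree $m_h(x)$ is the number of its preimages, counted with multiplicity, that lie over $x$. The transfer operator
\[
\LL\varphi(y)=\frac1N\sum_{f(x)=y}m_f(x)\varphi(x)
\]
preserves continuous functions (see \cite{Gi}), and $\int\varphi\,d\nu_n=\LL^n\varphi(\zetaG)$. Note that $f_*\nu_n=\nu_{n-1}$.

A point $x$ is \emph{divisorial} if the residue field of $\HH(x)$ has transcendence degree $k$ over $\tilde K$. Such points are dense, lie over the generic point of $\PP^k$, and have divisorial images and preimages. Each $\nu_n$ is supported on finitely many of them. At a divisorial point, $m_h(x)=[\HH(x):\HH(h(x))]$.

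More generally, a \emph{divisorial field} is the completion of a function field in $k$ variables over $K$ for a valuation of residual transcendence degree $k$. Its value group is $|K^\times|$ and its residue field is finitely generated over $\tilde K$. Finite extensions of divisorial fields are divisorial, by Krasner's lemma. The stability theorem \cite{BGR,Ku} states that every finite extension $F/E$ of divisorial fields satisfies
\begin{equation}\label{eq:stable}
[F:E]=[\tilde F:\tilde E].
\end{equation}

\subsection{The Equilibrium Measure}
We regard a metric on $\OO(\ell)$ as a function $\Phi(z)$ with $\Phi(\lambda z)=\Phi(z)+\ell\log|\lambda|$. It is \emph{semipositive} if it is a uniform limit of metrics $\frac1m\log\max_\alpha|P_\alpha|$, where the $P_\alpha$ are finitely many forms of degree $m\ell$ without common zeros. We use the following standard facts \cite{CL,CLT,BE}.

\begin{itemize}
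\item Semipositive metrics $\Phi_i$ on $\OO(\ell_i)$ define a positive Radon measure $dd^c\Phi_1\wedge\dots\wedge dd^c\Phi_k$ of mass $\ell_1\cdots\ell_k$. It is symmetric, additive in each argument, and weakly continuous under uniform limits.
\item If each of $u,u'$ is a difference of two semipositive metrics on one bundle, and $T$ is a product of $k-1$ factors as above, then $\int u\,dd^cu'\wedge T=\int u'\,dd^cu\wedge T$.
\item If $H$ is a homogeneous lift of an endomorphism $h$, then $(dd^c\log\|H\|)^k=\sum_{h(x)=\zetaG}m_h(x)[x]$.
\item The functions $\log\max|P_\alpha|-\log\max|Q_\beta|$, for two families of forms of the same degree and each without common zeros, span a dense subspace of $C^0(\pberk^k)$.
\end{itemize}

Fix a lift $F$ of $f$. The metrics $G_n=d^{-n}\log\|F^n\|$ converge uniformly to a metric $G$ with $G\circ F=dG$. Put
\[
g=G-\log\|z\|,\qquad\theta=\sup g-\inf g .
\]
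Then $G-G_n=d^{-n}g\circ f^n$ and $\nu_n=(dd^cG_n)^k$. The equilibrium measure is $\mu=\mu_f=(dd^cG)^k=\lim\nu_n$. It is invariant under $f$, and $\int\LL\varphi\,d\mu=\int\varphi\,d\mu$ for continuous $\varphi$.

\subsection{The K\"ahler Seminorm and the Different}\label{sect:kahler}
Following \cite{Te}, for $\eta\in\wedge^j\Omega_x$ we set
\[
\|\eta\|_{\Omega,x}=\inf\Big\{\max_\alpha|c_\alpha|\,|a_{\alpha1}(x)|\cdots|a_{\alpha j}(x)|\ :\ \eta=\sum_\alpha c_\alpha\,da_{\alpha1}\wedge\dots\wedge da_{\alpha j}\Big\},
\]
where $c_\alpha\in\HH(x)$ and $a_{\alpha i}\in\OO_x$. This seminorm is submultiplicative for the wedge product, and
\begin{equation}\label{eq:kahler}
\|\eta\|_{\Omega,x}\leq\|\eta\|,\qquad \|h^*\eta'\|_{\Omega,x}\leq\|\eta'\|_{\Omega,h(x)} .
\end{equation}

If $\eta$ is a regular form, then $x\mapsto\|\eta\|_{\Omega,x}$ is upper semicontinuous. Indeed, take a representation of $\eta$ at $x$ and approximate the $c_\alpha$ by elements of $\OO_x$. The error is a regular form whose coefficients in the basis $dt_I$ are small at $x$. We get a representation valid near $x$, and with it a continuous upper bound.

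Let $N_x\subset\Omega_x$ be the kernel of the seminorm. All norms on a finite-dimensional space over a complete field are equivalent. So the annihilator of $N_x$ consists of the $v\in T_x$ satisfying $|v(a)|\leq C|a(x)|$ for some $C$ and all $a\in\OO_x$. These are the continuous derivations of $\HH(x)$, which form the space $E_x$. Those for which we can take $C=1$ form a submodule $\Lambda_x\subset\Lambda_x^0$.

Evaluating forms on wedge products of vectors of $E_x$ shows that the kernel of the seminorm on $\wedge^j\Omega_x$ is $N_x\wedge(\wedge^{j-1}\Omega_x)$. In standard coordinates, put
\[
r(x)=\dim E_x,\qquad W_j(x)=\max_{\|\eta\|\leq1}\|\eta\|_{\Omega,x}=\max_{|I|=j}\|dt_I\|_{\Omega,x}\leq1,
\]
with $W_0=1$. Then $W_j(x)>0$ if and only if $j\leq r(x)$. The functions $W_j$ and $r$ are Borel.

Suppose that $x$ is not critical for $h$. By \eqref{eq:kahler}, $h^*$ maps $N_{h(x)}$ into $N_x$, so $r(x)\leq r(h(x))$. If both numbers equal $r$, then $h^*$ induces an isomorphism between the normed lines $\wedge^r(\Omega/N)$ at $h(x)$ and at $x$. Its norm is the \emph{different}
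\[
\delta_h(x)=\frac{\max_{|I|=r}\|h^*dw_I\|_{\Omega,x}}{W_r(h(x))}\in(0,1],
\]
where $w$ denotes standard coordinates at $h(x)$. It is a Borel function of $x$ and is multiplicative under composition. We write
\[
\Delta_n=-\log\delta_{f^n}=\sum_{j<n}\Delta_1\circ f^j,\qquad \gamma_n(x)=\con(df^n_x).
\]
The function $\gamma_n:\pberk^k\to[0,\infty]$ is continuous.

\section{Properties and Estimates on the Exponents}\label{sect:estimates}

\subsection{Comparing $\mu$ with $\nu_n$}

\begin{lemma}\label{lem:compare}
If $u$ is a difference of two semipositive metrics on $\OO(\ell)$, then
\[
\Big|\int u\,d(\mu-\nu_n)\Big|\leq k\ell\theta\,d^{-n}.
\]
\end{lemma}

\begin{proof}
Put $T_i=(dd^cG)^i\wedge(dd^cG_n)^{k-1-i}$. Integration by parts gives
\[
\int u\,d(\mu-\nu_n)=\sum_{i=0}^{k-1}\int(G-G_n)\,dd^cu\wedge T_i .
\]
Each $dd^cu\wedge T_i$ is a difference of two positive measures of mass $\ell$, and $G-G_n$ has oscillation at most $\theta d^{-n}$.
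\end{proof}

Apply the lemma with $n=0$ to $\max(\log|P|-\ell\log\|z\|,c)$, for a non-zero form $P$ of degree $\ell$, and let $c\to-\infty$. It follows that $\mu$ gives no mass to any hypersurface.

\begin{prop}\label{prop:mixing}
The measure $\mu$ is mixing.
\end{prop}

\begin{proof}
For a form $P$ of degree $\ell$, put $\psi_P=\log|P|-\ell G$. The norm $Q(w)=\prod_{F^n(z)=w}P(z)$ is a form of degree $\ell N^n$, and $\psi_Q=d^nN^n\LL^n\psi_P$. The function $\log|Q|-\ell N^n\log\|w\|$ attains its maximum at $\zetaG$. Therefore
\[
\LL^n\psi_P(y)\leq\LL^n\psi_P(\zetaG)+\ell\theta d^{-n}\qquad\text{for all }y.
\]

Now let $\psi=\max_\alpha\psi_{P_\alpha}$, where the $P_\alpha$ have degree $\ell$ and no common zero, and fix $y$. Since $\tilde K$ is infinite, some combination $P=\sum c_\alpha P_\alpha$ with $|c_\alpha|\leq1$ satisfies $\psi_P=\psi$ on the finite set $f^{-n}(y)$. Also $\psi_P\leq\psi$ everywhere. With Lemma~\ref{lem:compare} we obtain
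\[
\LL^n\psi(y)\leq\int\psi\,d\nu_n+\ell\theta d^{-n}\leq\int\psi\,d\mu+(k+1)\ell\theta d^{-n}.
\]
As $\LL^n\psi$ and $\psi$ have the same integral, $\LL^n\psi\to\int\psi\,d\mu$ in $L^1(\mu)$. By density this holds for all continuous $\psi$. Mixing follows from the identity $\int\psi\cdot(\varphi\circ f^n)\,d\mu=\int(\LL^n\psi)\,\varphi\,d\mu$.
\end{proof}

\subsection{Computing the Exponents on Preimages of $\zetaG$}

\begin{prop}\label{prop:exponents}
The exponents $\chi_i$ are finite. We have $\frac1n\log s_i(df^n)\to\chi_i$ almost everywhere and in $L^1(\mu)$, and
\[
\int\Big|\frac1n\log s_i(df^n)-\chi_i\Big|\,d\nu_n\to0 .
\]
\end{prop}

\begin{proof}
Put $\varphi_{j,n}=\log\|\wedge^jdf^n\|$. At each point the vector fields $z_a\,\partial/\partial z_b$ generate $\Lambda^0$, and the forms $(z_a\,dz_b-z_b\,dz_a)/z_c^2$ with $|z_c|=\|z\|$ generate its dual. Taking $j\times j$ minors, we find finitely many forms $P_\alpha$ of degree $2jd^n$ with
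\[
\varphi_{j,n}=\log\max_\alpha|P_\alpha|-2j\log\|F^n\| .
\]
So for each real $c$, the function $\max(\varphi_{j,n},c)$ is a difference of two semipositive metrics on $\OO(2jd^n)$. In Lemma~\ref{lem:compare} the two powers of $d$ cancel, and
\begin{equation}\label{eq:trunc}
\Big|\int\max(\varphi_{j,n},c)\,d(\mu-\nu_n)\Big|\leq2jk\theta .
\end{equation}
Since $\varphi_{j,n}$ is finite on the support of $\nu_n$, we can let $c\to-\infty$. Thus $\varphi_{j,n}\in L^1(\mu)$, and \eqref{eq:trunc} also holds for $\varphi_{j,n}$ itself.

The sequence $(\varphi_{j,n})_n$ is a subadditive cocycle. It is additive for $j=k$, and $\varphi_{j,n}\geq\frac jk\varphi_{k,n}$. By Kingman's theorem and Proposition~\ref{prop:mixing}, $\varphi_{j,n}/n$ converges almost everywhere and in $L^1(\mu)$ to the finite constant $\chi_1+\dots+\chi_j$.

Finally, use $|\varphi-c|=2\max(\varphi,c)-\varphi-c$ with $c=n(\chi_1+\dots+\chi_j)$. Then \eqref{eq:trunc} gives
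\[
\int|\varphi_{j,n}-c|\,d\nu_n\leq\int|\varphi_{j,n}-c|\,d\mu+6jk\theta=o(n).
\]
The proposition follows because $\log s_i(df^n)=\varphi_{i,n}-\varphi_{i-1,n}$.
\end{proof}

In particular, $\gamma_n/n\to\sum\chi_i^-$ in $L^1(\mu)$, and $\frac1n\int\gamma_n\,d\nu_n\to\sum\chi_i^-$.

\section{Lower Bound on the Exponents}\label{sect:bound}

\subsection{The Different at Divisorial Points}
For a divisorial field $F$, let $\Lambda_F$ be the module of $K$-derivations $v$ of $F$ with $|v(a)|\leq|a|$ for all $a$. Thus $\Lambda_x=\Lambda_{\HH(x)}$ when $x$ is divisorial.

\begin{lemma}\label{lem:basis}
If $u_1,\dots,u_k\in F^\circ$ and the $d\tilde u_i$ form a basis of $\Omega_{\tilde F/\tilde K}$, then $\Lambda_F$ has a basis $(\partial/\partial u_i)$ with $\partial u_j/\partial u_i$ equal to $1$ for $i=j$ and to $0$ otherwise.
\end{lemma}

\begin{proof}
In a function field with completion $F$, choose $t_1,\dots,t_k$ lifting a separating transcendence basis of $\tilde F/\tilde K$. The closure $E$ of $K(t)$ carries the Gauss norm, so $\partial_i=\partial/\partial t_i$ lies in $\Lambda_E$. The extension $F/E$ is finite and $\tilde F/\tilde E$ is separable. By \eqref{eq:stable}, $F^\circ=E^\circ[b]$ for some $b$ whose minimal polynomial $P$ has $|P'(b)|=1$. The unique extension of $\partial_i$ to $F$ therefore preserves $F^\circ$. Since $|F^\times|=|K^\times|$, it lies in $\Lambda_F$.

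A continuous derivation is determined by its values on the $t_i$, so the $\partial_i$ form a basis of $\Lambda_F$. They reduce to the derivations $\partial/\partial\tilde t_i$ of $\tilde F$. Hence the matrix $(\partial_iu_j)$ is invertible over $F^\circ$.
\end{proof}

So at a divisorial point $x$ we have $r(x)=k$, and $\Lambda_x$ is the lattice dual to the K\"ahler norm. At the Gauss point, $\Lambda_{\zetaG}=\Lambda^0_{\zetaG}$.

For a finite extension $F/E$ of divisorial fields, restriction of derivations is a map $\Lambda_F\to\Lambda_E\otimes F^\circ$. Let $\delta(F/E)$ be the absolute value of its determinant; it is multiplicative in towers. For divisorial $x$ and $y=h(x)$, this map is $dh_x$, so
\begin{equation}\label{eq:index}
dh(\Lambda_x)\subset\Lambda_y,\qquad\delta_h(x)=\delta(\HH(x)/\HH(y))=\frac{\vol(dh(\Lambda_x))}{\vol(\Lambda_y)} .
\end{equation}
The following is the analogue of the classical bound for the different of local fields; compare \cite{CTT} for curves.

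\begin{lemma}\label{lem:different}
If $m=[F:E]$, then $\delta(F/E)\geq|m|$.
\end{lemma}

\begin{proof}
If $\tilde F/\tilde E$ is separable, we can use the same $u_i$ for both fields in Lemma~\ref{lem:basis}, and $\delta=1$. By \eqref{eq:stable} this covers the cases $p=0$ and $p\nmid m$.

Next suppose that $m=p$ and that $\tilde F/\tilde E$ is inseparable. Write $\tilde F=\tilde E(\tilde b)$ with $\tilde b^p=\tilde a$, where $a\in E^\circ$ and $b\in F^\circ$. As $\tilde a\notin\tilde E^p$, we can complete $d\tilde a$ to a basis $d\tilde a,d\tilde u_2,\dots,d\tilde u_k$ of $\Omega_{\tilde E/\tilde K}$. Then $d\tilde b,d\tilde u_2,\dots,d\tilde u_k$ is a basis of $\Omega_{\tilde F/\tilde K}$, and in these coordinates $\delta=|\partial a/\partial b|$.

The minimal polynomial $P$ of $b$ over $E$ reduces to $T^p-\tilde a$. Applying $\partial/\partial b$ to $P(b)=0$ gives
\[
P'(b)+\frac{\partial P}{\partial a}(b)\,\frac{\partial a}{\partial b}=0,
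\]
where $(\partial P/\partial a)(b)$ reduces to $-1$. Thus $\delta=|P'(b)|$. The elements $1,b,\dots,b^{p-1}$ are orthonormal over $E$, and the coefficient of $b^{p-1}$ in $P'(b)$ is $p$. Hence $\delta\geq|p|$.

In general, let $L/E$ be a Galois closure of $F/E$. Choose Sylow $p$-subgroups $S'$ of $\mathrm{Gal}(L/F)$ and $S\supset S'$ of $\mathrm{Gal}(L/E)$. The extensions $L^{S'}/F$ and $L^S/E$ have degree prime to $p$, so $\delta(F/E)=\delta(L^{S'}/L^S)$. The last extension is a tower of $\ord_p(m)$ extensions of degree $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
Put $S_n=\int\Delta_n\,d\nu_n$. For $x\in f^{-n}(\zetaG)$, consider the lattice
\[
\Lambda^*_x=\Lambda^0_x\cap(df^n_x)^{-1}\Lambda^0_{\zetaG}.
\]
It contains $\Lambda_x$, by \eqref{eq:index}. In bases diagonalizing $df^n_x$, the lattice $\Lambda_x^*$ has radii $\min(1,1/s_i)$ and its image has radii $\min(1,s_i)$. Comparing the volumes of the images of $\Lambda^*_x$ and $\Lambda_x$, we get
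\begin{equation}\label{eq:gap}
\Delta_n(x)-\gamma_n(x)=\log\frac{\vol(\Lambda_x^*)}{\vol(\Lambda_x)}\geq0 .
\end{equation}
Proposition~\ref{prop:exponents} now gives
\begin{equation}\label{eq:easy}
\sum_{i=1}^k\chi_i^-\leq\liminf_{n\to\infty}\frac{S_n}{n}.
\end{equation}

If $p=0$, then $S_n=0$ by Lemma~\ref{lem:different}. Suppose that $p>0$, and let $y$ be divisorial. The local degrees $m_x$ at the preimages of $y$ add up to $N$. For each $j\geq1$, those divisible by $p^j$ add up to at most $p^j\lfloor N/p^j\rfloor$. By Lemma~\ref{lem:different},
\[
\LL\Delta_1(y)\leq\frac{-\log|p|}{N}\sum_{f(x)=y}m_x\ord_p(m_x)\leq-\kappa .
\]
Hence $S_n=\sum_{j=1}^n\int\Delta_1\,d\nu_j=\sum_{j=1}^n\int\LL\Delta_1\,d\nu_{j-1}\leq-n\kappa$, and the theorem follows from \eqref{eq:easy}.\qed

\subsection{Proof of Corollary~\ref{cor:global}}
Let $J=\det DF$. At each place,
\begin{equation}\label{eq:jacobian}
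\|\wedge^kdf\|=\Big|\frac Jd\Big|\,\frac{\|z\|^{k+1}}{\|F(z)\|^{k+1}},
\end{equation}
where Archimedean places use the Euclidean norm and the Fubini--Study metric. Since $\log\|z\|=G-g$ and $\log\|F\|=dG-g\circ f$, invariance of $\mu$ gives
\[
\sum_i\chi_{i,v}=\int\big(\log|J|_v-(k+1)(d-1)G_v\big)\,d\mu_v-\log|d|_v .
\]
The canonical height of $\PP^k$ is zero. The Mahler formula of \cite{CLT} and the product formula therefore give $\sum_vn_v\sum_i\chi_{i,v}=\hat h_{\rm crit}(f)$.

There are no negative exponents at Archimedean places, by \cite{BD}. At a place above $p$, Theorem~\ref{thm:bound} gives $\sum_i\chi_{i,v}^-\leq\lfloor\log_pN\rfloor\log p$. The sum of these bounds over all primes is $\log\lcm(1,\dots,N)$.\qed

\section{An Exact Formula for the Negative Exponents}\label{sect:formula}

We now show that \eqref{eq:easy} is an equality and identify both sides with $\int\Delta_1\,d\mu$. The idea is that directions in which $\Lambda_x$ is very thin do not contribute to the different, and that near a typical point all directions transverse to $E_x$ are thin.

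\subsection{Growth along $E_x$}
The critical set is $\mu$-null, so $r(x)\leq r(f(x))$ almost everywhere. Since $\mu$ is invariant and ergodic, $r(x)$ is almost everywhere equal to a constant $r$. Let $X_0$ be the set of points whose forward orbit avoids the critical set and stays in $\{r(\cdot)=r\}$. It has full measure, and all the $\Delta_m$ are defined on it. Put
\[
W=W_r,\qquad I=\int\Delta_1\,d\mu\in[0,\infty].
\]

\begin{lemma}\label{lem:growth}
Let $x\in X_0$ and $h=f^m$. In the standard norms,
\[
\big\|dh|_{E_x}\big\|\leq\frac1{W(x)},\qquad\big\|\wedge^r(dh|_{E_x})\big\|=\delta_h(x)\,\frac{W(h(x))}{W(x)} .
\]
\end{lemma}

\begin{proof}
We may assume that $r>0$. Choose an orthonormal basis $v_1,\dots,v_k$ of $T_x$ whose first $r$ vectors span $E_x$, and let $\eta_1,\dots,\eta_k$ be the dual basis. Then $\eta_{r+1},\dots,\eta_k$ span $N_x$. So every $r$-form $\eta$ satisfies
\[
\|\eta\|_{\Omega,x}=W(x)\,|\langle\eta,v_1\wedge\dots\wedge v_r\rangle| .
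\]
Taking $\eta=h^*dw_I$ and maximizing over the multi-index gives the second assertion.

Now replace the factor $\eta_i$ of $\eta_1\wedge\dots\wedge\eta_r$ by $h^*dw_j$. By \eqref{eq:kahler} and submultiplicativity, the resulting form has seminorm at most $1$. Hence $W(x)|\langle dw_j,dh(v_i)\rangle|\leq1$ for all $j$ and all $i\leq r$.
\end{proof}

The first assertion gives $s_{k-r+1}(df^m_x)\leq1/W(x)$ for all $m$, if $r>0$. Therefore
\begin{equation}\label{eq:rankupper}
r\leq\#\{i:\chi_i\leq0\}.
\end{equation}
The norm of $\wedge^r(dh|_{E_x})$ is at least the product of the $r$ smallest singular values of $dh_x$. So the second assertion gives
\[
\Delta_m(x)\leq\sum_{i>k-r}\log^-s_i(df^m_x)-\log W(x),
\]
and by Birkhoff's theorem
\begin{equation}\label{eq:Iupper}
I\leq\sum_{i>k-r}\chi_i^-<\infty .
\end{equation}
The two assertions together give $\con(df^m|_{E_x})\leq b_m(x)$, where
\[
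b_m=\min\big(\gamma_m,\ \Delta_m-\log W\circ f^m-r\log W\big).
\]
After division by $m$, the second entry of this minimum tends to $I$ in measure, and the first converges in $L^1(\mu)$. Thus the non-negative functions $b_m/m$ are uniformly integrable, and
\begin{equation}\label{eq:bm}
\limsup_{m\to\infty}\frac1m\int b_m\,d\mu\leq I .
\end{equation}

\subsection{Lifting Small Derivations}
Put $\varpi=p^2$ if $p>0$. If $p=0$, let $\varpi\in K$ be any element with $0<|\varpi|<1$. In both cases $\varpi^n/n!$ is integral and tends to $0$. It is essential below that $\varpi$ does not depend on the map $h$.

\begin{lemma}\label{lem:lift}
Let $h=f^m$. There is a non-empty Zariski open set $U\subset\PP^k$ such that each $x\in U^{\rm an}$ has a neighborhood $B$ and a constant $\rho_0>0$ with the following property. If $x'\in B$ is divisorial, $y'=h(x')$, and $\rho\in K$ satisfies $0<|\rho|\leq\rho_0$, then
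\[
\varpi\,(\Lambda_{y'}\cap\rho\Lambda^0_{y'})\subset dh(\Lambda_{x'}).
\]
\end{lemma}

\begin{proof}
Let $b$ be a primitive element for the extension of function fields defined by $h$, and let $P$ be its minimal polynomial, with coefficients $c_i$. Let $U$ be the set of non-critical points at which $b$ and $1/P'(b)$ are regular and at whose image the $c_i$ are regular. On a neighborhood $B$ of $x\in U^{\rm an}$, the quantities $|b|$, $|P'(b)|^{-1}$, $|c_i|$ and $\|dc_i\|$ are bounded by a constant $A$.

Let $v\in\Lambda_{y'}$ satisfy $\|v\|\leq|\rho|$. It is a derivation of $\HH(y')$, and it extends uniquely to a derivation $v'$ of $\HH(x')=\HH(y')(b)$. As a tangent vector, $v'=dh^{-1}(v)$. Consider the ring homomorphism
\[
\sigma:\HH(x')\to\HH(x')[[Y]],\qquad\sigma(a)=\sum_{n\geq0}\frac{\varpi^n}{n!}\,(v')^n(a)\,Y^n .
\]
Since $v$ has operator norm at most $1$, the map $\sigma$ sends $\HH(y')$ into the Tate algebra $\mathcal T=\HH(x')\langle Y\rangle$. For the same reason,
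\[
\|\sigma(c_i)-c_i\|_{\mathcal T}\leq|v(c_i)|\leq A|\rho| .
\]

Suppose that $|\rho|$ is small in terms of $A$ and $\deg P$. Then Newton's iteration for the polynomial $\sigma(P)$, started at $b$, converges in $\mathcal T$ to a root $\beta$. At $Y=0$ the iteration is constant, so $\beta(0)=b$. The simple root $b$ of $P$ lifts to only one root of $\sigma(P)$ in $\HH(x')[[Y]]$. Hence $\sigma(b)=\beta\in\mathcal T$.

So $\sigma$ maps the whole field $\HH(x')$ into $\mathcal T$. For $a\neq0$, the series $\sigma(a)$ is then a unit of $\mathcal T$, and its constant term dominates its other coefficients. In particular $|\varpi v'(a)|\leq|a|$, which says that $\varpi v'\in\Lambda_{x'}$. The inclusion follows, because intersections of lattices commute with extension of scalars.
\end{proof}

\subsection{A Telescoping Estimate}

\begin{prop}\label{prop:telescope}
We have $\limsup_{n\to\infty}S_n/n\leq I$.
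\end{prop}

\begin{proof}
Fix $m\geq1$, put $h=f^m$, and let $\rho\in K$ satisfy $0<|\rho|<1$. At a divisorial point $x$, define
\[
V_\rho(x)=\log\vol(\Lambda_x+\rho\Lambda^0),\qquad V'_\rho(x)=\log\vol(dh(\Lambda_x)+\rho\Lambda^0),
\]
\[
\Theta_\rho(x)=\Delta_m(x)+V_\rho(x)-V_\rho(h(x)).
\]
We have $k\log|\rho|\leq V_\rho\leq0$. By Lemma~\ref{lem:different}, $0\leq\Delta_m\leq A_m$ at divisorial points, for a constant $A_m$. So $\Theta_\rho$ is bounded. For $x\in\pberk^k$, let $\Theta^*_\rho(x)$ be the infimum, over neighborhoods of $x$, of the supremum of $\Theta_\rho$ at their divisorial points. This function is bounded and upper semicontinuous.

\smallskip
\emph{Step 1: telescoping.} Since $h_*\nu_n=\nu_{n-m}$ for $n\geq m$,
\[
\int\Theta_\rho\,d\nu_n=\Big(S_n+\int V_\rho\,d\nu_n\Big)-\Big(S_{n-m}+\int V_\rho\,d\nu_{n-m}\Big).
\]
Weak convergence of $\nu_n$ gives $\limsup\int\Theta_\rho\,d\nu_n\leq\int\Theta^*_\rho\,d\mu$. Summing along residue classes modulo $m$, and using that $V_\rho$ is bounded, we obtain
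\begin{equation}\label{eq:step1}
\limsup_{n\to\infty}\frac{S_n}{n}\leq\frac1m\int\Theta^*_\rho\,d\mu .
\end{equation}

\smallskip
\emph{Step 2: a bound independent of $\rho$.} By \eqref{eq:index} we have $V'_\rho\leq V_\rho\circ h$, and by \eqref{eq:volume} we have $V_\rho-V'_\rho\leq\gamma_m$. As $\gamma_m$ is continuous, it follows that
\begin{equation}\label{eq:step2}
\Theta_\rho^*\leq A_m+\gamma_m\in L^1(\mu).
\end{equation}

\smallskip
\emph{Step 3: the bound at a typical point.} Let $x\in X_0\cap U^{\rm an}$, and let $B$ and $\rho_0$ be given by Lemma~\ref{lem:lift}. We claim that, when $|\rho|\leq\rho_0$,
\begin{equation}\label{eq:step3}
\Theta^*_\rho(x)\leq C+b_m(x),\qquad\text{where } C=1-k\log|\varpi| .
\end{equation}

Let $x'\in B$ be divisorial. Put $\Gamma_1=dh(\Lambda_{x'})$ and $\Gamma_2=\Lambda_{h(x')}$. Lemma~\ref{lem:lift} gives $\varpi(\Gamma_2\cap\rho\Lambda^0)\subset\Gamma_1\cap\rho\Lambda^0$. By \eqref{eq:index} and \eqref{eq:modular},
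\[
\delta_h(x')=\frac{\vol(\Gamma_1+\rho\Lambda^0)}{\vol(\Gamma_2+\rho\Lambda^0)}\cdot\frac{\vol(\Gamma_1\cap\rho\Lambda^0)}{\vol(\Gamma_2\cap\rho\Lambda^0)}\geq|\varpi|^k\,\frac{\vol(\Gamma_1+\rho\Lambda^0)}{\vol(\Gamma_2+\rho\Lambda^0)} .
\]
In other words,
\begin{equation}\label{eq:local}
\Theta_\rho(x')\leq-k\log|\varpi|+V_\rho(x')-V'_\rho(x').
\end{equation}

To estimate the right side, put $D=1+\|dh_x\|$ and $\epsilon=|\rho|/(2D)$. Take an orthonormal basis of $T_x$ whose first $r$ vectors span $E_x$. Approximating its entries by elements of $\OO_x$, we get a frame $v_1,\dots,v_k$ of regular vector fields near $x$, with dual frame $\eta_1,\dots,\eta_k$. Let $E'$ be the subbundle spanned by $v_1,\dots,v_r$. If the approximation is close enough, the frame is orthonormal at $x$, and
\[
\con(dh|_{E'_x})=\con(dh|_{E_x}),\qquad\|\eta_i\|_{\Omega,x}<\epsilon\quad(i>r).
\]
The standard metric is continuous and the K\"ahler seminorm is upper semicontinuous. So after shrinking $B$, every $x'\in B$ satisfies
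\[
\|v_i\|<2,\qquad\|dh_{x'}\|<D,\qquad\|\eta_i\|_{\Omega,x'}<\epsilon\quad(i>r),\qquad\con(dh|_{E'_{x'}})<b_m(x)+1 .
\]

Let $\pi$ be the projection onto $E'$ along $v_{r+1},\dots,v_k$. If $v\in\Lambda_{x'}$, then $|\langle\eta_i,v\rangle|<\epsilon$ for $i>r$. Hence both $v-\pi v$ and $dh(v-\pi v)$ have norm at most $|\rho|$. Replacing $\Lambda_{x'}$ by $\pi\Lambda_{x'}$ therefore changes neither $V_\rho(x')$ nor $V'_\rho(x')$. Applying \eqref{eq:volume} to $\pi\Lambda_{x'}\subset E'_{x'}$ gives
\[
V_\rho(x')-V'_\rho(x')\leq b_m(x)+1 .
\]
Together with \eqref{eq:local}, this proves \eqref{eq:step3}.

\smallskip
\emph{Step 4: conclusion.} The set $X_0\cap U^{\rm an}$ has full measure. Let $\rho\to0$ along a sequence in \eqref{eq:step1}. Fatou's lemma applies by \eqref{eq:step2}, and \eqref{eq:step3} gives
\[
\limsup_{n\to\infty}\frac{S_n}{n}\leq\frac Cm+\frac1m\int b_m\,d\mu .
\]
The constant $C$ does not depend on $m$. Let $m\to\infty$ and use \eqref{eq:bm}.
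\end{proof}

\subsection{Proofs of Theorems~\ref{thm:formula} and~\ref{thm:spectrum}}
Combining \eqref{eq:easy}, Proposition~\ref{prop:telescope} and \eqref{eq:Iupper}, we obtain
\[
\sum_{i=1}^k\chi_i^-\ \leq\ \liminf\frac{S_n}n\ \leq\ \limsup\frac{S_n}n\ \leq\ I\ \leq\ \sum_{i>k-r}\chi_i^- .
\]
All these inequalities must be equalities. This proves the formula of Theorem~\ref{thm:formula}. It also shows that $\chi_i\geq0$ for $i\leq k-r$, so there are at most $r$ negative exponents. The other bound on $r$ is \eqref{eq:rankupper}.

For Theorem~\ref{thm:spectrum}, let $j_n=\Delta_n-\gamma_n\geq0$ on $f^{-n}(\zetaG)$. The equalities above and Proposition~\ref{prop:exponents} show that $\int j_n\,d\nu_n=o(n)$. By \eqref{eq:gap}, the norms defined by $\Lambda_x\subset\Lambda_x^*$ differ by a factor of at most $\exp j_n(x)$. We know the radii of $\Lambda^*_x$ and of its image, so with $s_i=s_i(df^n_x)$,
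\[
|\log\delta_i-\log\min(1,s_i)|\leq j_n,\qquad|\log R_i+\log\max(1,s_i)|\leq j_n .
\]
Divide by $n$, integrate against $\nu_n$, and apply Proposition~\ref{prop:exponents}.\qed

\section{Sharpness and Examples}\label{sect:examples}

We prove the three parts of Theorem~\ref{thm:examples} in turn.

\subsection{One Exponent Can Attain the Bound}
Let $d$ be a power of $p$, so that $\kappa=k\log|d|$. Consider
\[
f(t_1,\dots,t_k)=\big(t_k^d,\ t_1^d+t_2,\ t_2^d+t_3,\ \dots,\ t_{k-1}^d+t_k\big).
\]
This map extends to an endomorphism of $\PP^k$ with good reduction, so $\mu=[\zetaG]$. Its Jacobian matrix is integral and reduces to the idempotent $\diag(0,1,\dots,1)$. Hence $\|\wedge^jdf^n\|=1$ at $\zetaG$ for all $j<k$ and all $n$. The Jacobian determinant is $\pm d^k(t_1\cdots t_k)^{d-1}$. This proves (a).

\subsection{Negative Exponents at Large Primes}
We perturb a monomial map whose topological degree is divisible by $q$ and close to $d^k$. Put $b=\lceil q^{1/k}\rceil$ and $s=k(b-1)$. If $q\leq cd^k$, then
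\begin{equation}\label{eq:small}
s\leq kc^{1/k}d,\qquad d\geq(2/c)^{1/k}.
\end{equation}
We assume that $c$ is small enough to ensure $2s<d$.

Give $z_0$ the weight $0$, and give $z_i$ the weight $b^{i-1}$ for $i\geq1$. Expansion in base $b$ shows that every class modulo $q$ is the weight of a monomial of degree $s$. So we can choose monomials $M_0,\dots,M_k$ of degree $s$ such that each $U_i=z_i^{d-s}M_i$ has weight divisible by $q$.

The map $U=(U_0,\dots,U_k)$ induces a monomial map of the torus of $\PP^k$. Let $D$ be the absolute value of the determinant of its $k\times k$ exponent matrix. The rows of this matrix lie in the index $q$ lattice of vectors of weight divisible by $q$, so $q\mid D$. The $(k+1)\times(k+1)$ exponent matrix of $U$ is $d-s$ times the identity plus a non-negative matrix with row sums $s$. Its eigenvalues thus have modulus at least $d-2s$. One of them is $d$, and the product of the others is $\pm D$. Hence
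\[
D\geq(d-2s)^k .
\]

We claim that there is a tuple $V$ of integral forms of degree $d$ such that $F=U+qV$ satisfies
\begin{equation}\label{eq:Fbound}
|q|\,\|z\|^d\leq\|F(z)\|\leq\|z\|^d .
\end{equation}
For each $i$, let $Z_i$ be the Zariski closure over $\mathbb Z_p$ of the variety $\{(z,y):z_i=1,\ U(z)=qy\}$. Its special fiber has dimension at most $k$. At each point $(\tilde z,\tilde y)$ of that fiber, the equation $\tilde V(\tilde z)=-\tilde y$ imposes $k+1$ independent linear conditions on $\tilde V$. So a general $\tilde V$ over $\tilde K$ satisfies it at no point of any of these fibers. Now suppose that $\|z\|=z_i=1$ and $\|F(z)\|<|q|$. Then $y=U(z)/q$ is integral, and $(z,y)$ reduces to a point where the equation holds. This contradiction proves the claim. In particular, $F$ defines an endomorphism $f$.

Put $\lambda=-\log|q|$ and $\psi=\log\|F\|-d\log\|z\|$. Then $-\lambda\leq\psi\leq0$ by \eqref{eq:Fbound}. Since $g=\sum_{n\geq0}d^{-n-1}\psi\circ f^n$, we get $\theta\leq\lambda/(d-1)$. The reduction of $F$ is the dominant map $U$, so $\zetaG$ is fixed, with local degree $D$ by \eqref{eq:stable}. Also $\psi(\zetaG)=0$. Thus $\int\psi\,d\nu_1\geq-\lambda(1-D/N)$, and Lemma~\ref{lem:compare} with $n=1$ gives
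\[
\int\psi\,d\mu\geq-\lambda\Big(1-\frac DN+\frac k{d-1}\Big).
\]

By Euler's identity, $\frac1d\det DF$ is a polynomial with integer coefficients in $z$ and in the coefficients of $F$. For $U$ it is $\pm D$ times a monomial. Since $F\equiv U$ modulo $q$ and $q\mid D$, it is divisible by $q$. So \eqref{eq:jacobian} gives $\log\|\wedge^kdf\|\leq-\lambda-(k+1)\psi$. Integrating,
\[
\chi_1+\dots+\chi_k\leq-\lambda\left(1-(k+1)\Big(1-\frac DN+\frac k{d-1}\Big)\right).
\]
By \eqref{eq:small}, the quantity $1-D/N+k/(d-1)$ tends to $0$ with $c$, uniformly in $d$ and $q$. This proves (b).

\subsection{Positive Exponents at a Non-Classical Atom}
Let $f$ be as in (c). Its leading forms are $t_2^d$ and $t_1^d/p^2$, so it extends to $\PP^2$. We show by induction that $f^{-n}(\zetaG)$ is a single point $x_n$ with the following properties: $|t_1|=|t_2|=1$ at $x_n$, and the residue field of $\HH(x_n)$ has a $\mathbb Z$-valued valuation $\ord$, trivial on $\tilde K$, with $\ord(\tilde t_1)=p^n$. This is clear for $n=0$.

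Let $f(x)=x_n$, and write $(w_1,w_2)$ for the coordinates at $x_n$. The equations
\[
t_2^d=w_1,\qquad t_1^d=t_2^p+p^2w_2
\]
show that $|t_1|=|t_2|=1$ at $x$, and that $\tilde t_1^{\,d^2}=\tilde w_1^{\,p}$. Extend $\ord$ to the residue field at $x$, and rescale it to be $\mathbb Z$-valued. If $e$ is the ramification index, then $d^2\ord(\tilde t_1)=p^{n+1}e$. Since $p\nmid d$, we get $d^2\mid e$. But $e\leq m_f(x)\leq d^2$, so all three numbers are equal. Hence $x$ is the only preimage of $x_n$, and $\ord(\tilde t_1)=p^{n+1}$.

It follows that $\mu=\lim[x_n]$ is a Dirac mass at a fixed point $x$ where $|t_1|=|t_2|=1$. At each $x_n$ the residue $\tilde t_1$ is transcendental over $\tilde K$, so $t_1$ maps $x_n$ to the Gauss point of the line. By continuity the same holds for $x$, which is therefore not classical.

Finally, with $S=\diag(1,p)$,
\[
S\,df\,S^{-1}=\frac1p\begin{pmatrix}0&d\,t_2^{d-1}\\ d\,t_1^{d-1}&-t_2^{p-1}\end{pmatrix}.
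\]
At $x$, the matrix on the right lies in $\mathrm{GL}_2(\HH(x)^\circ)$. Both exponents thus equal $-\log|p|$, which proves (c).\qed

\medskip
By Theorem~\ref{thm:formula}, the field $\HH(x)$ in this example has no non-zero continuous $K$-derivation, although it is strictly larger than $K$. No point of the Berkovich line has both properties.

\end{document}
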